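# A Short Proof of the Pointwise Regularity for Fully Nonlinear Elliptic Equations in General Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian, Wang and Zhang proved interior and boundary pointwise $C^{k,\alpha}$ regularity, for all $k\ge1$, for $L^n$-viscosity solutions of fully nonlinear uniformly elliptic equations with quadratic growth in the gradient. We derive these theorems, and their $C^k$ and $C^{k,\mathrm{lnL}}$ endpoints, from one compactness lemma and one iteration. The solution is compared with all polynomials of degree $k$, which need not satisfy the equation or the boundary condition. For $k\ge3$ the proof gives every $\alpha\in(0,1)$, and at the boundary it needs no convexity.

## 1. Introduction

We study the behavior at the origin of bounded $L^n$-viscosity solutions of

$$
F(D^2u,Du,u,x)=f\ \text{ in }\Omega\cap B_1,\qquad u=g\ \text{ on }\partial\Omega\cap B_1, \tag{1.1}
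$$

where $\Omega\subset\mathbb R^n$ is a domain and $n\ge2$. In the *interior case* $B_1\subset\Omega$, and in the *boundary case* $0\in\partial\Omega$. The operator is measurable in $x$ and satisfies, for $|s|,|s'|\le L$,

$$
\begin{aligned}
F(M,\xi,s,x)-F(M',\xi',s',x)\le{}&\mathcal M^+(M-M')+\mu|\xi-\xi'|(|\xi|+|\xi'|)\\
&+b(x)|\xi-\xi'|+c(x)\,\omega_0(L,|s-s'|).
\end{aligned}\tag{1.2}
$$

Here $\mathcal M^\pm$ are the Pucci operators with constants $\lambda,\Lambda$, the coefficients $\mu,b,c$ are nonnegative, and $\omega_0(L,\cdot)$ is a modulus of continuity. Exchanging the arguments gives the corresponding lower bound.

Caffarelli [3] introduced the perturbation method for such equations and proved interior pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates. Kovats [10] treated Dini data, and Teixeira [21] obtained log-Lipschitz estimates. Boundary estimates are due to Krylov [11], Silvestre and Sirakov [19], and Lian and Zhang [14]. Quadratic growth in the gradient was treated by Sirakov [20] and Nornberg [16]. For linear equations, interior pointwise estimates of higher order appear in Han [8].

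Lian, Wang and Zhang [13] proved the result for every order, in the interior and at the boundary. They consider six cases, each with its own compactness lemma, scaling argument and normalization. Their approximating polynomials must solve the equation to a prescribed order, so they are corrected at every step. For $k\ge3$ their limit equation is nonlinear and depends on $x$, and its higher regularity has to be proved first. The later interior theory in [15] also works with constrained polynomials. We know of no other proof in the generality of [13].

Our idea is to drop the constraints. Consider

$$
E(r)=\min_{\deg P\le k}\ \sup_{\Omega\cap B_r}|u-P| .
$$

A minimizer $P$ satisfies neither the equation nor the boundary condition. By Taylor's formula, however, its two residuals are polynomials $R$ and $\phi$, up to small errors. Thus $u-P$ nearly solves

$$
H(D^2v)+R=0,\qquad v=\phi\ \text{ on }\{x_n=0\}, \tag{1.3}
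$$

where $H$ is linear if $k\ge3$. We make no attempt to remove $R$ and $\phi$. They are automatically bounded by the size of $u-P$, and polynomial data do not affect the regularity of (1.3). This gives the decay of $E$. The same bound shows, at the end, that the residuals of the limit polynomial vanish.

Several ingredients are borrowed. The quantity $E$ is Campanato's [6], and Safonov [17] used it for second order estimates. Treating a curved boundary as a perturbation of a hyperplane comes from [13, 14]. Linearization at small scales is the idea of Savin [18]; see also [2, 15]. Hölder continuity is used to make the quadratic term small as in [16]. Blow-up arguments modulo polynomials occur for linear equations in [1, 12]. Our contribution is to use the bound on the residuals to treat all the cases of (1.1) together. The only results we quote are the classical Lemmas 3.1 and 3.2, which are also inputs of [13].

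Section 2 states the hypotheses, and Section 3 collects the tools. Section 4 proves the $C^{k,\alpha}$ and $C^k$ regularity. Section 5 treats the $C^{k,\mathrm{lnL}}$ regularity.

**Notation 1.1.**

1. $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$ and $T_r=B_r\cap\{x_n=0\}$.
2. $\Omega_r=\Omega\cap B_r$ and $\Gamma_r=\partial\Omega\cap B_r$.
3. $\|w\|_{\Omega_r}=\|w\|_{L^\infty(\Omega_r)}$ and $\langle h\rangle_r=r^{-1}\|h\|_{L^n(\Omega_r)}$.
4. $\mathcal P_k$ is the space of polynomials of degree at most $k$, with $\mathcal P_{-1}=\{0\}$. The norm $\|P\|$ is the sum of the absolute values of all partial derivatives of $P$ at $0$, including $P(0)$.
5. $F[P]=F(D^2P,DP,P,x)$. Inequalities involving measurable coefficients hold almost everywhere.
6. An operator $H(M)$ is *elliptic* if $H(M)-H(M')\le\mathcal M^+(M-M')$ for all $M,M'$.

## 2. Notions and terminology

**Definition 2.1** ([5]). A continuous function $u$ is a subsolution of $F=f$ if

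$$
\operatorname*{ess\,lim\,sup}_{y\to x}\big(F(D^2\varphi(y),D\varphi(y),u(y),y)-f(y)\big)\ge0
$$

whenever $\varphi\in W^{2,n}_{\rm loc}$ and $u-\varphi$ has a local maximum at $x$. Supersolutions are defined symmetrically, and a solution is both. We write $u\in S^*(\mu,b,f)$ if, in this sense,

$$
\mathcal M^+(D^2u)+\mu|Du|^2+b|Du|\ge-|f|,\qquad \mathcal M^-(D^2u)-\mu|Du|^2-b|Du|\le|f|.
$$

Solutions of (1.1) are assumed continuous on $\bar\Omega\cap B_1$.

**Definition 2.2.** An open set $D\subset B_1$ is *$\delta$-flat* if $B_1\cap\{y_n>\delta\}\subset D\subset\{y_n>-\delta\}$. We write $\partial'D=\partial D\cap B_1$.

If $r^{-1}\Omega_r$ is $B_1$ or is $\frac18$-flat, it contains a fixed ball. Equivalence of norms on $\mathcal P_k$ then gives

$$
r^j|D^jP(0)|\le C(n,k)\|P\|_{\Omega_r},\qquad P\in\mathcal P_k,\quad 0\le j\le k. \tag{2.1}
$$

Fix $k\ge1$, $0<\alpha<1$ and $p=n/(1-\alpha)$. Let $\omega$ be a nondecreasing function on $(0,1]$ with $\omega(r)\ge r^\alpha$. Let $K\ge1$ and $K_L$ ($L>0$) be constants.

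**Definition 2.3.** Hypothesis $(\mathrm H_k)$ consists of the following conditions, for $0<r\le1$.

**(a)** In the boundary case there are $P_g(x),P_\Omega(x')\in\mathcal P_k$, of norm at most $K$, with $P_\Omega(0)=|DP_\Omega(0)|=0$, such that $|g-P_g|\le|x|^k\omega(|x|)$ on $\Gamma_1$ and

$$
B_r\cap\{x_n>P_\Omega(x')+r^k\omega(r)\}\subset\Omega_r\subset\{x_n>P_\Omega(x')-r^k\omega(r)\}. \tag{2.2}
$$

**(b)** If $k=1$, then $\|b\|_{L^p(\Omega_1)}\le K$ and $\|f\|_{L^n(\Omega_r)}\le\omega(r)$. In the boundary case, the equation is replaced by $u\in S^*(\mu,b,f)$. In the interior case, there is an elliptic $G$ with $G(0)=0$ such that

$$
|F(M,0,0,x)-G(M)|\le\beta(x)|M|+\gamma(x). \tag{2.3}
$$

Here $\beta,\gamma\ge0$, $\|c+\gamma\|_{L^n(B_r)}\le\omega(r)$, and $\langle\beta\rangle_r\le\delta_0$ for $r\le1/K$.

**(c)** If $k\ge2$, then $b=c=K$, and $|f-P_f|\le|x|^{k-2}\omega(|x|)$ for some $P_f\in\mathcal P_{k-2}$ with $\|P_f\|\le K$. There is an operator $G$ satisfying (1.2), with $|G(0,0,0,0)|\le K$, such that

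$$
|F(M,\xi,s,x)-G(M,\xi,s,x)|\le K_L|x|^{k-2}\omega(|x|)(1+|M|)\quad\text{for }|\xi|,|s|\le L. \tag{2.4}
$$

In the interior case, $G(\cdot,\xi,s,0)$ is convex. Moreover:

- If $k=2$, then $G$ is independent of $x$, and $\omega_0(L,r)\le K_L\omega(r)$.
- If $k\ge3$, then $\omega_0(L,r)\le K_Lr$, and the gradient of $G$ in $(M,\xi,s)$ is $K$-Lipschitz in all variables. Also $\|G\|_{C^{k-2,\alpha}}\le K_L$ on $\{|M|,|\xi|,|s|\le L\}$. On an irregular $\Omega$, this bound is understood in the sense of Taylor expansions.

A constant is *universal* if it depends only on $n,\lambda,\Lambda,k,\alpha$. The *data* are these numbers together with $\mu,\omega_0,K,(K_L)$, $\|u\|_{\Omega_1}$ and

$$
J=\omega(1)+\int_0^1\frac{\omega(s)}s\,ds .
$$

Since $\omega(r)|\ln r|\le J$, the data control the rate at which $\omega(r)\to0$ when $J<\infty$.

## 3. Preliminary results

Let $\mathcal E_k$ be the set of elliptic $H$ with $H(0)=0$, where $H$ is required to be linear if $k\ge3$, and convex if $k=2$ in the interior case. This set is compact under locally uniform convergence. It is also invariant under $H\mapsto t^{-1}H(t\,\cdot)$ for $t>0$.

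**Lemma 3.1.** *There is $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ with the following property. Put $\alpha_k=\bar\alpha$ for $k\le2$ and $\alpha_k=1$ for $k\ge3$. Let $H\in\mathcal E_k$, $R\in\mathcal P_{k-2}$ and $\phi(y')\in\mathcal P_k$. Suppose that $H(D^2v)+R=0$ in the viscosity sense with $C^2$ test functions, either in $B_1$ (and then $\phi=0$) or in $B_1^+$ with $v=\phi$ on $T_1$. Then, for some $\bar P\in\mathcal P_k$,*

$$
|v-\bar P|\le C(n,\lambda,\Lambda,k)\big(\|v\|_{L^\infty}+\|R\|+\|\phi\|\big)|y|^{k+\alpha_k}.
$$

*For $k=1$ in $B_1^+$, the equation may be replaced by $\mathcal M^-(D^2v)\le0\le\mathcal M^+(D^2v)$.*

For $k\ge3$ this is the classical estimate for linear equations with constant coefficients [7, Chapter 6]. For $k\le2$, subtract $\phi+\tau y_n^2$, where $H(D^2\phi+2\tau e_n\otimes e_n)+R=0$. Then $|\tau|\le C(\|R\|+\|\phi\|)$, and we are reduced to $R=\phi=0$. The interior estimates are [4, Corollary 5.7 and Theorem 6.6], and the boundary estimates are [19, Lemmas 3.1 and 4.1]. These four estimates define the exponent $\bar\alpha$, here as in [13].

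**Lemma 3.2** ([9], [20]; see the formulation in [16, Section 2]). *Let $p>n$, $\mu+\|b\|_{L^p}\le L$ and $h\ge0$. The constants below depend only on $n,\lambda,\Lambda,p,L$.*

*(i) If $U\subset B_1$ is open and $w\in C(\bar U)$ satisfies $\mathcal M^+(D^2w)+b|Dw|\ge-h$ in $U$, then $\sup_Uw\le\sup_{\partial U}w+C\|h\|_{L^n(U)}$.*

*(ii) If $v\in S^*(\mu,b,h)$ in $B_1$ and $\|v\|_{L^\infty}+\|h\|_{L^n}\le L$, then $\|v\|_{C^\nu(B_{1/2})}\le C$ for some $\nu\in(0,1)$.*

We also use the standard exponential substitution (cf. [20]). Let $w<L$, $\kappa=(1+\mu)/\lambda$ and $V=(e^{\kappa w}-1)/\kappa$. Then $V\ge w$, and

$$
\mathcal M^+(D^2w)+\mu|Dw|^2+b|Dw|\ge-h\ \Longrightarrow\ \mathcal M^+(D^2V)+b|DV|\ge-e^{\kappa L}h. \tag{3.1}
$$

Indeed, $\mathcal M^+(D^2V)\ge e^{\kappa w}(\mathcal M^+(D^2w)+\kappa\lambda|Dw|^2)$ for $w\in W^{2,n}$, and the same computation applies to test functions.

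**Lemma 3.3.** *Let $\Phi(M,\xi,y)$ satisfy (1.2) with $c=0$. Let $v\in C(\bar U)$ be a subsolution of $\Phi=0$ in an open set $U\subset B_1$, and let $\varphi\in C^2(\bar U)$. Then*

$$
\sup_U(v-\varphi)\le\sup_{\partial U}(v-\varphi)+C\|\Phi(D^2\varphi,D\varphi,\cdot)^+\|_{L^n(U)},
$$

*where $C$ depends only on $n,\lambda,\Lambda,p$ and upper bounds for $\mu$, $\|b\|_{L^p}$, $\|v\|_{L^\infty}$ and $\|\varphi\|_{C^1}$.*

*Proof.* By (1.2), the function $w=v-\varphi-\sup_{\partial U}(v-\varphi)$ satisfies the first inequality in (3.1), with drift $b+2\mu|D\varphi|$ and $h=\Phi(D^2\varphi,D\varphi,\cdot)^+$. Apply Lemma 3.2(i) to $V$, which is nonpositive on $\partial U$. ∎

**Lemma 3.4.** *Let $L\ge1$, $\delta\le\frac18$, and let $D$ be $\delta$-flat. Suppose that $v\in C(\bar D\cap B_1)$ belongs to $S^*(L,b,L+h)$, where $h\ge0$, and that*

$$
|v|\le L\ \text{ in }D,\qquad |v|\le\delta\ \text{ on }\partial'D,\qquad \|b\|_{L^p}+\|h\|_{L^n}\le L\delta .
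$$

*Then $|v|\le C(y_n+2\delta)$ in $D\cap B_{1/2}$, where $C=C(n,\lambda,\Lambda,p,L)$.*

*Proof.* By (3.1), there are $V\ge v$ and a constant $C'$ such that $V\le C'$ in $D$, $V\le C'\delta$ on $\partial'D$, and $\mathcal M^+(D^2V)+b|DV|\ge-C'(1+h)$. Fix $z\in D\cap B_{1/2}$. We may assume $z_n+\delta<\frac14$. With $s=y_n+\delta$, set

$$
U=D\cap\{|y'-z'|<\tfrac14,\ s<\tfrac14\},\qquad \varphi=C'\big(16|y'-z'|^2+as(1-2s)\big).
$$

Choose $a\ge8$ with $32(n-1)\Lambda-4a\lambda\le-1$. Then $\mathcal M^+(D^2\varphi)\le-C'$. Also $\varphi\ge0$ on $\bar U$, and $\varphi\ge C'$ on $\partial U\setminus\partial'D$. Lemma 3.3 gives $v(z)\le V(z)\le\varphi(z)+C\delta\le C(z_n+2\delta)$. The same argument applies to $-v$. ∎

## 4. The $C^{k,\alpha}$ and $C^k$ regularity

**Theorem 4.1.** *Let $k\ge1$ and $0<\alpha<\alpha_k$. Let $u$ solve (1.1), in the interior or the boundary case. Assume $(\mathrm H_k)$ with $\omega(r)=Kr^\alpha$ and a small universal $\delta_0>0$. Then there is $P\in\mathcal P_k$ with $\|P\|\le C$ and*

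$$
|u(x)-P(x)|\le C|x|^{k+\alpha}\quad\text{in }\Omega_1. \tag{4.1}
$$

*If $k\ge2$, then*

$$
|F[P]-P_f|\le C|x|^{k-2+\alpha}\quad\text{in }\Omega_1. \tag{4.2}
$$

*In the boundary case,*

$$
D^l_{x'}\big((P-P_g)(x',P_\Omega(x'))\big)\big|_{x'=0}=0,\qquad 0\le l\le k. \tag{4.3}
$$

*The constant $C$ depends only on the data.*

The proof is the same for a Dini modulus, so we give it in that form. Put $\alpha'=(\alpha+\alpha_k)/2$ and

$$
\omega^*(r)=\int_0^1\min\{1,(r/s)^{\alpha'}\}\,\frac{\omega(s)}s\,ds .
$$

If $J<\infty$, then $\omega^*(r)\to0$ as $r\to0$. If $\omega(r)=Kr^\alpha$, then $\omega^*(r)\le Cr^\alpha$.

**Theorem 4.2.** *Theorem 4.1 holds for every $\omega$ with $J<\infty$, with (4.1) and (4.2) replaced by*

$$
\|u-P\|_{\Omega_r}\le Cr^k\omega^*(r),\qquad \|F[P]-P_f\|_{\Omega_r}\le Cr^{k-2}\omega(r),\qquad 0<r\le1. \tag{4.4}
$$

**Remark 4.3.** The assumptions of the six pointwise theorems in [13, Sections 4–9] imply $(\mathrm H_k)$ with $\omega(r)=Kr^\alpha$. The constants $K,K_L$ are controlled by the quantities listed there. In particular, the homogeneity conditions on $\omega_0$ in [13], evaluated at $s=1$, give our bounds on $\omega_0$. Thus Theorem 4.1 contains all six. For $k\ge3$, it also removes the restriction $\alpha<\bar\alpha$ and, at the boundary, the convexity of $G$.

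For the $C^k$ regularity of [13, Section 10], take $\alpha\le\bar\alpha/2$ so small that $b\in L^{n/(1-\alpha)}$. Let $\omega$ be a multiple of $r^\alpha$ plus the moduli of all the data. We state the residual bound in (4.4) with this full modulus, because the lower order terms contribute to it.

**Remark 4.4.** The explicit estimates in [13] follow by homogeneity. They concern the case $\mu=0$, $\omega_0(L,s)=s$ and $k\le2$. For $k=2$ they also assume $|F-G|\le\beta(x)(|M|+|\xi|+|s|)+\gamma(x)$. Let $S$ be the sum of $\|u\|_{\Omega_1}$ and the relevant norms of $f,g,\gamma$. Then $u/S$ solves the equation with operator $S^{-1}F(SM,S\xi,Ss,x)$, whose data are bounded independently of $S$. Hence the estimates hold with $CS$ in place of $C$, where $C$ is independent of $u,f,g,\gamma$. For linear equations this works for every $k$.

The next lemma is the key step. No bound on $R$ or $\phi$ is assumed in it.

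**Lemma 4.5.** *There are universal $\delta,\eta\in(0,\frac18)$ and $C_0$ with the following property. Let $D$ be $B_1$ or a $\delta$-flat set. Let $v\in C(\bar D\cap B_1)$, $|v|\le1$, solve $\Phi(D^2v,Dv,y)=0$ in $D$, where $\Phi$ satisfies (1.2) with $c=0$, $\mu\le\delta$ and $\|b\|_{L^p(D)}\le\delta$. Suppose that*

$$
|\Phi(M,0,y)-H(M)-R(y)|\le h(y)(1+|M|^2),\qquad |v-\phi|\le\delta\ \text{ on }\partial'D, \tag{4.5}
$$

*where $\|h\|_{L^n(D)}\le\delta$, $H\in\mathcal E_k$, $R\in\mathcal P_{k-2}$ and $\phi(y')\in\mathcal P_k$, with $\phi=0$ if $D=B_1$. Then*

$$
\|R\|+\|\phi\|\le C_0,\qquad \min_{\bar P\in\mathcal P_k}\|v-\bar P\|_{L^\infty(D\cap B_\eta)}\le\eta^{k+\alpha'}.
$$

*If $k=1$ and $D$ is $\delta$-flat, the equation and the first inequality in (4.5) may be replaced by $v\in S^*(\delta,b,h)$.*

*Proof.* Let $U\subset D$ be open with $\bar U\subset B_1$, and let $\varphi\in C^2(\bar U)$. By (1.2), (4.5) and Lemma 3.3,

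$$
H(D^2\varphi)+R\le0\ \text{ in }U\quad\Longrightarrow\quad\sup_U(v-\varphi)\le\sup_{\partial U}(v-\varphi)+C_\varphi\delta. \tag{4.6}
$$

The constant $C_\varphi$ depends only on $\|\varphi\|_{C^2}$ and universal constants. The symmetric statement holds for infima. Under the alternative assumption for $k=1$, the two statements hold with $\mathcal M^+$ and $\mathcal M^-$ respectively in place of $H$, and the rest of the proof is unchanged.

*Step 1: the polynomials are bounded.* The unit sphere of $\mathcal P_{k-2}$ is compact. Hence there is $\rho=\rho(n,k)>0$ such that every $R$ satisfies $|R|\ge\rho\|R\|$ on some ball $\bar B_\rho(z)\subset B_1\cap\{y_n>\rho\}$. This ball lies in $D$ if $\delta\le\rho$.

Suppose that $\|R\|>6n\Lambda\rho^{-3}$ and, say, $R<0$ on this ball. Then (4.6) applies to $\varphi=3\rho^{-2}|y-z|^2$ and gives $-1\le v(z)\le-2+C\delta$. This is impossible for small $\delta$. The case $R>0$ is symmetric.

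If $D$ is $\delta$-flat, every vertical line over $\{|y'|\le\frac12\}$ meets $\partial'D$. So $|\phi|\le2$ on this disc. Altogether, $\|R\|+\|\phi\|\le C_0$.

*Step 2: compactness.* Let $C_1$ be the constant that Lemma 3.1 gives, in balls of radius $\frac12$, when $|v|\le1$ and $\|R\|+\|\phi\|\le C_0$. Fix $\eta<\frac18$ with $C_1\eta^{\alpha_k-\alpha'}\le\frac12$.

Suppose that the second conclusion fails for a sequence $v_m$ with $\delta_m\to0$. We may assume that all $D_m$ equal $B_1$, or that all are $\delta_m$-flat. Since $v_m\in S^*(\delta_m,b_m,|R_m|+h_m)$, Lemma 3.2(ii) gives a subsequence converging locally uniformly in $B_1$, respectively $B_1^+$, to some $v$. We may also assume that $H_m\to H\in\mathcal E_k$, $R_m\to R$ and $\phi_m\to\phi$.

The limit solves $H(D^2v)+R=0$. Indeed, suppose that $v-\varphi$ has a strict local maximum at $z$, with $\varphi\in C^2$ and $H(D^2\varphi(z))+R(z)<0$. Then (4.6) applies to $v_m$ in a fixed small ball about $z$, for large $m$. Letting $m\to\infty$ contradicts strictness. The other inequality is symmetric.

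In the boundary case, $v_m-\phi_m\in S^*(2\delta_m,b_m,C+h_m+Cb_m)$. Lemma 3.4 gives

$$
|v_m-\phi_m|\le C(y_n+2\delta_m)\quad\text{in }D_m\cap B_{1/2}. \tag{4.7}
$$

So $v$ extends continuously to $T_{1/2}$ and equals $\phi$ there.

*Step 3: the contradiction.* Lemma 3.1 gives $\bar P\in\mathcal P_k$ with $|v-\bar P|\le C_1|y|^{k+\alpha_k}$. In $B_\eta$ this is at most $\frac12\eta^{k+\alpha'}$. In the interior case we are done, by uniform convergence.

In the boundary case $\bar P(y',0)=\phi(y')$, since their difference has degree at most $k$ and is $o(|y'|^k)$. By (4.7), for large $m$ we have $|v_m-\bar P|\le\eta^{k+\alpha'}$ in the part of $D_m\cap B_\eta$ lying in a fixed thin strip about $\{y_n=0\}$. Outside the strip, the same bound follows from uniform convergence. This contradicts the choice of $v_m$. ∎

We now apply the lemma to $u-P$. Write $P\in\mathcal P_k$ as $P=P'+Q$, where $P'\in\mathcal P_{k-1}$ and $Q$ is homogeneous of degree $k$. Set

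$$
N=\|Q\|,\qquad \varepsilon=\omega(r)+N\sigma(r)+N^2r,
$$

where $\sigma=\omega$ if $k\le2$, and $\sigma(r)=r$ if $k\ge3$.

**Lemma 4.6.** *Assume the hypotheses of Theorem 4.2. Suppose that, for some $0<\nu\le\alpha$, $L_0$ and $P^-\in\mathcal P_{k-1}$,*

$$
\|P^-\|\le L_0,\qquad |u-P^-|\le L_0|x|^{k-1+\nu}\ \text{ in }\Omega_1. \tag{4.8}
$$

*Then there are $r_0\in(0,\eta]$ and $C$, depending only on the data, $\nu$ and $L_0$, such that the following holds. If $r\le r_0$ and $P\in\mathcal P_k$ satisfies $\|u-P\|_{\Omega_r}\le L_0r^{k-1+\nu}$, then*

$$
E(\eta r)\le\eta^{k+\alpha'}\big(\|u-P\|_{\Omega_r}+Cr^k\varepsilon\big). \tag{4.9}
$$

*Proof.* In the boundary case, $r^{-1}\Omega_r$ is $\delta$-flat for small $r$, by (2.2). Applying (2.1) to $P-P^-$ gives

$$
\|P'\|\le C,\qquad Nr\le Cr^\nu,\qquad \|u-P'\|_{\Omega_r}\le Cr^{k-1+\nu}. \tag{4.10}
$$

In particular, $|D^jP|\le C$ in $B_{2r}$ for $j\le k-1$.

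*Step 1: the residual in the equation.* We find $H\in\mathcal E_k$ and $R\in\mathcal P_{k-2}$, depending on $P$ but not on $r$, such that in $\Omega_r$

$$
|F(D^2P+M,DP,u,x)-f-H(M)-R|\le h_0+h_1|M|+h_2|M|^2. \tag{4.11}
$$

Here $\langle h_0\rangle_r\le Cr^{k-2}\varepsilon$, and $\langle h_1\rangle_r\le\delta/3$ for small $r$. The constant $h_2$ is zero if $k\le2$.

*The case $k=1$.* In the interior, (1.2) and (2.3) give (4.11) with

$$
H=G,\qquad R=0,\qquad h_1=\beta,\qquad h_0=|f|+\gamma+Cc+Nb+\mu N^2 .
$$

We take $\delta_0=\delta/3$. The bound on $h_0$ follows from $\|b\|_{L^n(\Omega_r)}\le Cr^\alpha$. At the boundary, we use instead that $u-P\in S^*(2\mu,b,h_0)$, where $h_0=|f|+Nb+2\mu N^2$ obeys the same bound.

*The case $k=2$.* Let $G_0(M)=G(M,DP(0),u(0),0)$, and put

$$
H(M)=G_0(D^2P+M)-G_0(D^2P),\qquad R=G_0(D^2P)-P_f .
$$

By (2.4), replacing $F$ by $G$ costs $C\omega(r)(1+N+|M|)$. In $\Omega_r$ we have $|DP-DP(0)|\le CNr$ and $|u-u(0)|\le Cr$. So replacing $G$ by $G_0$ costs $CNr+C\omega(r)$, by (1.2) applied to boundedly many increments of $s$ of length at most $r$. Thus (4.11) holds with $h_0=C\varepsilon$ and $h_1=C\omega(r)$.

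*The case $k\ge3$.* Since $D^2P$ is bounded, replacing $F$ by $G$ costs $Cr^{k-2}\omega(r)(1+|M|)$. Write $(D^2P+M,DP,u)=z(x)+W$, where

$$
z=(D^2P',DP',P'),\qquad W=(D^2Q+M,\,DQ,\,u-P').
$$

Let $H$ be the differential of $G$ in $M$ at $(z(0),0)$. It is linear and elliptic. The gradient of $G$ is Lipschitz, and $|D^jQ|\le CNr^{k-j}$. With (4.10), this gives

$$
\begin{aligned}
|G(z+W,x)-G(z,x)-H(D^2Q+M)|&\le C\big(r|D^2Q+M|+|DQ|+|u-P'|+|W|^2\big)\\
&\le C\big((1+N)r^{k-1}+N^2r^{2k-4}+r|M|+|M|^2\big).
\end{aligned}
$$

Since $\|P'\|\le C$, Taylor's formula gives $T\in\mathcal P_{k-2}$ with $|G(z(x),x)-T(x)|\le Cr^{k-2+\alpha}$. As $2k-4\ge k-1$, we obtain (4.11) with

$$
R=T+H(D^2Q)-P_f,\qquad h_0=Cr^{k-2}\varepsilon,\qquad h_1=Cr,\qquad h_2=C .
$$

*Step 2: the residual on the boundary.* Let $\phi(x')$ be the part of degree at most $k$ of the polynomial $(P_g-P)(x',P_\Omega(x'))$. The remaining terms are at most $C(1+N)r^{k+1}$ for $|x'|\le r$. On $\Gamma_r$ we have $|x_n-P_\Omega(x')|\le r^k\omega(r)$, by (2.2). Hence

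$$
|u-P-\phi|\le r^k\omega(r)\Big(1+\sup_{B_{2r}}|D(P_g-P)|\Big)+C(1+N)r^{k+1}\le Cr^k\varepsilon\quad\text{on }\Gamma_r. \tag{4.12}
$$

Here the supremum is at most $K+N$ if $k=1$, and at most $C$ if $k\ge2$. In the interior case put $\phi=0$.

*Step 3: scaling.* Let $d=Cr^k\varepsilon$ bound both $r^2\langle h_0\rangle_r$ and the left side of (4.12). Put

$$
A=\|u-P\|_{\Omega_r}+3d/\delta,\qquad t=A/r^2,\qquad x=ry,\qquad v(y)=(u-P)(x)/A .
$$

By (4.10), $A\le Cr^{k-1+\nu}$. In particular, $t\le Cr^\nu$ if $k\ge3$. The function $v$ satisfies $|v|\le1$ and solves $\Phi=0$ in $D=r^{-1}\Omega_r$, where

$$
\Phi(M,\xi,y)=t^{-1}\big(F(D^2P(x)+tM,\ DP(x)+rt\xi,\ u(x),\ x)-f(x)\big).
$$

This operator satisfies (1.2) with $c=0$, quadratic coefficient $\mu A$, and drift $r(b+2\mu|DP|)(x)$. Both $\mu A$ and the $L^p(D)$ norm of the drift are at most $Cr^\nu$.

By (4.11) and (4.12), condition (4.5) holds for

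$$
t^{-1}H(t\,\cdot),\qquad t^{-1}R(r\,\cdot),\qquad A^{-1}\phi(r\,\cdot),\qquad h=h_0/t+h_1+h_2t .
$$

For small $r$, each of the three terms of $h$ has $L^n(D)$ norm at most $\delta/3$. In the boundary case with $k=1$, we have instead $v\in S^*(2\mu A,rb,h_0/t)$. So Lemma 4.5 applies when $r\le r_0$. It gives (4.9), and also

$$
r^2\sup_{B_r}|R|+\sup_{B_r}|\phi|\le C_0A. \tag{4.13}
$$

∎

**Proof of Theorems 4.1 and 4.2.** We prove Theorem 4.2 by induction on $k$.

*Step 1: verification of (4.8).* Let $k=1$. In the interior, $u\in S^*(\mu,b,|f|+\gamma+Cc)$, so Lemma 3.2(ii) gives (4.8).

At the boundary, let $\ell(r)=\|u-u(0)\|_{\Omega_r}$ and $L=1+\mu(2\|u\|_{\Omega_1}+1)$. Let $C'$ be the constant of Lemma 3.4 for this $L$, and fix $\tau\le\frac18$ with $3C'\tau\le\tau^{1/2}$. We have $|g-u(0)|\le Cr$ on $\Gamma_r$ and $r\|f\|_{L^n(\Omega_r)}\le Cr$. Hence, for small $r$, Lemma 3.4 applies with $\delta=\tau$ to

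$$
\frac{u(ry)-u(0)}{\ell(r)+2Cr/\tau}.
$$

It gives $\ell(\tau r)\le\tau^{1/2}\ell(r)+C''r$. Iterating, we get $\ell(r)\le Cr^{1/2}$, which implies (4.8).

Let $k\ge2$ and $\nu=\min\{\alpha,\bar\alpha/2\}$. We claim that $(\mathrm H_{k-1})$ holds with exponent $\nu$ and modulus $Cr^\nu$. Truncate $P_f$, $P_g$ and $P_\Omega$, and choose the operator as follows.

- If $k\ge4$, keep $G$.
- If $k=3$, use $G(M,\xi,s,0)$. By the Lipschitz bound on the gradient, it differs from $G(M,\xi,s,x)$ by at most $C|x|(1+|M|+|\xi|+|s|)$.
- If $k=2$, then $u\in S^*(\mu,K,C)$, which suffices at the boundary. In the interior, use $G(M,0,0,0)-G(0,0,0,0)$, with $\beta=C\omega(|x|)$ and $\gamma=C$. Then $\langle\beta\rangle_r\le\delta_0$ for small $r$.

The induction hypothesis now gives (4.8).

*Step 2: iteration.* Let $r_m=\eta^mr_0$ and $\theta=\eta^{\alpha'}$. Let $P_m$ attain $E(r_m)$, let $N_m$ be the norm of its part of degree $k$, and put $a_m=E(r_m)/r_m^k$. By (4.8), Lemma 4.6 applies to $P_m$. Thus

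$$
a_{m+1}\le\theta a_m+C\omega(r_m)+C\sigma_mN_m,\qquad \sigma_m:=\sigma(r_m)+N_mr_m\le\sigma(r_m)+Cr_m^\nu. \tag{4.14}
$$

Since $\|P_{m+1}-P_m\|_{\Omega_{r_{m+1}}}\le2E(r_m)$, estimate (2.1) gives a universal $C_2$ with

$$
|D^j(P_{m+1}-P_m)(0)|\le C_2r_m^{k-j}a_m\quad(0\le j\le k),\qquad N_{m+1}\le N_m+C_2a_m. \tag{4.15}
$$

Therefore $X_m=N_m+C_2a_m/(1-\theta)$ satisfies

$$
X_{m+1}\le(1+C\sigma_m)X_m+C\omega(r_m). \tag{4.16}
$$

Now $X_0\le C$ and $\sum_m(\sigma_m+\omega(r_m))\le C$. Hence $N_m\le X_m\le C$ for all $m$.

With this bound, (4.14) becomes $a_{m+1}\le\theta a_m+C\omega(r_m)$. Summing, we get for $r_{m+1}\le r\le r_m$

$$
\sum_{l\ge m}a_l\le C\theta^m+C\sum_{j\ge0}\min\{1,\theta^{m-j}\}\,\omega(r_j)\le C\omega^*(r).
$$

The last step compares the $j$-th term with the integral over $[r_j,r_j/\eta]$, and uses $\omega^*(r)\ge r^\alpha$. By (4.15), $P_m$ converges to some $P$ with $\|P\|\le C$, and

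$$
\|u-P\|_{\Omega_{r_m}}\le Cr_m^k\sum_{l\ge m}a_l .
$$

This is the first estimate in (4.4) for $r\le r_0$. For $r>r_0$ it follows from boundedness.

*Step 3: the residuals vanish.* Apply the proof of Lemma 4.6 to the limit $P$, with a larger $L_0$. Now $R$ and $\phi$ are fixed polynomials of degrees at most $k-2$ and $k$, while $A=o(r^k)$. So (4.13) forces $R=0$ and $\phi=0$. The second identity is (4.3).

For $k\ge2$, take $M=0$ in (4.11). This gives $|F(D^2P,DP,u,x)-f|\le Cr^{k-2}\omega(r)$ in $\Omega_r$ for small $r$. Since $|u-P|\le Cr^k$, replacing $u$ by $P$ and $f$ by $P_f$ costs no more than $Cr^{k-2}\omega(r)$. For larger $r$, use that $F[P]$ is bounded. This proves the second estimate in (4.4). ∎

## 5. The $C^{k,\mathrm{lnL}}$ regularity

The other endpoint corresponds to a constant $\omega$. In this section $J$ is omitted from the data.

**Theorem 5.1.** *Let $k\ge1$ and $0<\alpha<\alpha_k$. Assume $(\mathrm H_k)$ with $\omega\equiv K$ and a small universal $\delta_0$, with two changes.*

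*(i) If $k=1$, then (2.2) holds for $r<\frac12$ with $\delta_0r/|\ln r|$ in place of $r\omega(r)$.*

*(ii) If $k=2$, the conditions on $G$ and $\omega_0$ are replaced by (2.3). Here $G$ is elliptic, $G(0)=0$, and $G$ is convex in the interior case. Moreover $\gamma\le K$, and $\langle\beta\rangle_r\le\delta_0/|\ln r|$ for $r<\frac12$.*

*Then there is $P\in\mathcal P_{k-1}$ with $\|P\|\le C$ and*

$$
|u(x)-P(x)|\le C|x|^k\,\big|\ln|x|\big|\quad\text{in }\Omega_{1/2}.
$$

*In the boundary case, (4.3) holds for $l\le k-1$. If $k\ge3$, then $|F[P]-P_f|\le C|x|^{k-2}$.*

**Remark 5.2.** This gives the pointwise $C^{k-1,\mathrm{lnL}}$ theorems of [13, Section 11]. For $k=1$, we read the oscillation condition on $\partial\Omega$ there as including that $\Omega$ lies on one side, as in (2.2). Explicit estimates follow as in Remark 4.4.

*Proof.* In Lemma 4.6, and in the verification of (4.8), the condition $J<\infty$ served only to make the flatness and the coefficient of $|M|$ small at small scales. Both are still small under the present assumptions. So (4.8) holds, and we need only recompute the bound $d$ in Lemma 4.6.

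For $k\ge3$ nothing changes. For $k=1$, the terms linear in $N$ are $CNr^{1+\alpha}$, from $b$, and $N\delta_0r/|\ln r|$, from the boundary. For $k=2$, (4.11) holds with

$$
H(M)=G(D^2P+M)-G(D^2P),\quad R=G(D^2P)-P_f,\quad h_1=\beta,\quad h_0=C+\beta|D^2P| .
$$

In every case we can take

$$
d=r^k\Big(C+\frac{C_3\delta_0}{|\ln r|}N+CNr^\nu\Big)
$$

with $C_3$ universal, where we used $Nr\le Cr^\nu$. Since $|\ln r_m|\ge(m+1)|\ln\eta|$, for a small universal $\delta_0$ the inequality (4.16) becomes

$$
X_{m+1}\le\Big(1+\frac1{2(m+1)}\Big)(1+Cr_m^\nu)X_m+C .
$$

Divide by the bounded product $\prod_{j\le m}(1+Cr_j^\nu)$. Induction then gives $X_m\le C(m+1)$.

Consequently $\|u-P_m'\|_{\Omega_{r_m}}\le C(m+1)r_m^k$, where $P_m'$ is the part of $P_m$ of degree at most $k-1$. Summing (4.15) over $m$, for $j\le k-1$, shows that $P_m'$ converges to some $P$ with

$$
\|u-P\|_{\Omega_{r_m}}\le C(m+1)r_m^k .
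$$

This is the asserted estimate.

By (4.8), $P=P^-$. For $k=1$, the boundary identity is just $P=u(0)=g(0)$. For $k\ge2$, $P$ is the polynomial given by Theorem 4.1 at order $k-1$, so (4.3) holds for $l\le k-1$. For $k\ge3$, that theorem also gives $G[P]-P_f=o(|x|^{k-3})$. This function has a Taylor expansion of order $k-2$ with bounded coefficients and remainder, so it is at most $C|x|^{k-2}$ in absolute value. By (2.4), the same is true of $F[P]-P_f$. ∎
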